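\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\tilde O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Av}{\mathrm{Av}}

\begin{document}

\title{DENSITY EXPANSION BEYOND THE LOGARITHM:\\
THE COMPLETE $n^2$ TERM FOR A STOCHASTIC LORENTZ GAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resummation of ring collisions predicts that a transport coefficient in three dimensions contains a term $n^2\log n$ in the density $n$. The coefficient of the accompanying $n^2$ term is a long-standing problem of kinetic theory. This paper determines both terms, with proof, for a particle moving among fixed random spheres that re-emit it isotropically. The result concerns the true diffusion coefficient, at infinite time and fixed density. All coefficients are absolutely convergent integrals, the coefficient of the logarithm never vanishes, and the remainder is of order $n^{5/2}$ up to logarithms. Besides rings and three-scatterer collisions, the $n^2$ term contains shadows cast by arbitrarily many aligned scatterers.
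\end{abstract}

\section{Historical perspective}

The programme of Bogoliubov, Choh and Uhlenbeck aimed at a virial series for transport coefficients. In 1965 it became clear that in three dimensions the second correction grows logarithmically with time~\cite{DC}. Summing the {\it ring collisions}~\cite{KO} led instead to the form
\be
D/D_0=1+a_1n+a_2'\,n^2\log n+a_2n^2+\dots , \label{form}
\ee
where $D_0$ is the Boltzmann value. The coefficient $a_2'$ was calculated for the Lorentz gas by van Leeuwen and Weijland~\cite{vLW}, and for hard spheres by Kamgar-Parsi and Sengers~\cite{KS}.

Section 6 of Ernst's review~\cite{Ernst} identifies $a_2$ as the point where the systematic theory stalled. The constant matters, because without it the scale inside the logarithm is undetermined. For hard spheres, the later review~\cite{DKS} still reports only Enskog estimates of $a_2$. The closest precedent for the present work is due to Wysoki\'nski, Park, Belitz and Kirkpatrick~\cite{WPBK}, who computed $a_2$ in a quantum Lorentz model. These calculations select diagrams and do not bound the sum of those omitted.

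The mathematical theory has mainly concerned the leading term. The linear Boltzmann equation is known to describe the dilute Lorentz gas~\cite{BG}. Lutsko and T\'oth~\cite{LT} obtained diffusion on time scales that grow as the density vanishes, and the nonlinear equation has been derived for long kinetic times~\cite{DHM}. Equation (\ref{form}), however, requires the limit $t\to\infty$ to be taken {\it first}. To my knowledge it has not been proved for any three-dimensional gas.

Here I prove (\ref{form}), including $a_2$ and a remainder estimate, for a {\it stochastic} Lorentz gas. The scatterers are frozen, so the particle keeps an unlimited memory of their positions, but the outcome of each collision is random. The model is a continuous-velocity counterpart of the lattice Lorentz gases of Ref.~\cite{vBE}. Specular reflection is not covered; its status at fixed density is reviewed in Ref.~\cite{DL}.

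Several tools are borrowed. Diffuse reflection is treated as a reversible random walk, as in Ref.~\cite{CPSV}, and variational bounds for such flows go back to Strieder and Prager~\cite{SP}. The kinetic equation is graded by the number of particles involved, in the spirit of Ref.~\cite{LQSY}. The new element is a trial function that joins exact three-scatterer dynamics to the resummed rings, together with a proof that it is accurate beyond order $n^2$.

\section{Stochastic Lorentz gas}

Spheres of radius 1 are centred at the points of a Poisson process of density $n$ in $\mathbb R^3$. A point particle moves on straight lines with unit speed. When its line passes through a sphere with centre $x$, it is captured with probability $g\in(0,1]$, at the moment of closest approach. It is then re-emitted at once from $x+a$ with velocity $v$. Here $v$ is uniform on the unit sphere, and $a$ is uniform in the unit disc perpendicular to $v$. Put
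\[
S=\pi g,\qquad \nu=nS,\qquad \ell=1/\nu .
\]
These are the cross section, the collision frequency and the mean free path, and $D_0=1/(3\nu)$. For opaque spheres, $g=1$, the Boltzmann equation of the model coincides with that of the specular Lorentz gas. The particle starts by being emitted from an extra sphere at the origin.

\medskip\noindent{\bf Theorem.} {\it Fix $g\in(0,1]$. For every $n>0$ the diffusively rescaled position converges in law to a Brownian motion with variance $2Dt$ per coordinate. As $n\to0$,
\be
\frac D{D_0}=1-c_1\nu+\Big(\frac g4-Jg^2\Big)\nu^2\log\frac1\nu+c_2\nu^2+O\big(\nu^{5/2}|\log\nu|^C\big). \label{main}
\ee
The constants $c_1$ and $c_2$ are given by (\ref{c1c2}), and
\be
J=\frac1{12\pi}\int_{-2}^2m(p)^3dp,\qquad m(p)=\frac4\pi\int\sqrt{(1-x^2)_+\,(1-(x-p)^2)_+}\;dx . \label{J}
\ee
One has $J\le 64/(27\pi^2)<1/4$. Hence the logarithm is present for every $g$, and $D$ has no virial expansion.}

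\medskip
The bound on $J$ follows from $\int m=\pi$ and $m\le m(0)=16/(3\pi)$. The rest of the proof starts from a Green Kubo formula.

Call $r=(v,a)$ a {\it ray}, and let $\int dr$ denote the average over emitted rays. Let $z_\perp$ be the part of $z$ perpendicular to $v$, and write $y\prec z$ for $y\cdot v<z\cdot v$. If $\omega$ is the set of the other centres, define
\[
\theta_r(z)=g\,\one[z\cdot v>0,\ |z_\perp-a|\le1],\qquad T_r(x,\omega)=\prod_{z\in\omega,\ z\prec x}(1-\theta_r(z)).
\]
The support of $\theta_r$ is a tube of radius 1. Seen from $x\in\omega$, the configuration is $\omega^x=(\omega\cup\{0\}\setminus\{x\})-x$. The average over one flight and the transition operator are
\be
\Av(\cdots)=\int dr\sum_{x\in\omega}\theta_r(x)T_r(x,\omega)(\cdots),\qquad PF(\omega)=\Av\,F(\omega^x). \label{P}
\ee
Let $E$ be the Poisson average, with scalar product $\langle\cdot,\cdot\rangle$, $L^2$ norm $\|\cdot\|$ and $L^p$ norms $\|\cdot\|_p$. Reversing a flight preserves both $T_r$ and the invariant measure on lines. By Mecke's formula, $E\sum_{x\in\omega}f(x,\omega\setminus x)=n\int Ef(x,\omega)dx$, the operator $P$ is therefore self-adjoint. In particular the Poisson law is stationary. Ergodicity is checked in section 8. Set
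\[
\cE(f)=\langle f,(1-P)f\rangle,\qquad \|F\|_{-1}^2=\langle F,(1-P)^{-1}F\rangle=\sup_f\frac{\langle F,f\rangle^2}{\cE(f)} .
\]

For a stationary, ergodic, reversible chain, sums of antisymmetric square integrable increments $x$ obey the invariance principle. The total variance per step is $E\,\Av|x|^2-2\|\Av\,x\|_{-1}^2$~\cite{DFGW}. Here the flight time is exponential with mean $\ell$, and $E\,\Av|x|^2=2\ell^2+1$. The ergodic theorem converts collision number into time. This proves the first assertion of the Theorem and gives
\be
D/D_0=1+\tfrac12\nu^2-\cR,\qquad \cR=\|B\|_{-1}^2,\qquad B(\omega)=\nu\,\Av\,x . \label{GK}
\ee
For any trial function $u$ one has the identity
\be
\cR=2\langle B,u\rangle-\cE(u)+\|Z\|_{-1}^2,\qquad Z=B-(1-P)u. \label{var}
\ee
The vector $B$, and the vectors $u$ and $Z$ constructed below, transform covariantly under $O(3)$. They therefore have mean zero.

\section{Phase space estimates}

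Throughout, $\nu$ is small and constants may depend on $g$. Both $X\lesssim Y$ and $X=\tO(Y)$ mean $|X|\le C|\log\nu|^CY$. A quantity is {\it negligible} if it is $O(\nu^j)$ for all $j$. Lebesgue scalar products and norms are written $(\cdot,\cdot)$ and $|\cdot|_p$.

Let $\Delta_zF(\omega)=F(\omega\cup z)-F(\omega)$ and $\Delta_{yz}=\Delta_y\Delta_z$. Every $F\in L^2$ has an orthogonal expansion in multiple Poisson integrals~\cite{LP},
\[
F=\sum_{j\ge0}\frac{I_j(F_j)}{j!},\qquad F_j=E\Delta_{z_1}\cdots\Delta_{z_j}F,\qquad \langle F,G\rangle=\sum_j\frac{n^j}{j!}(F_j,G_j).
\]
Write $F_{\ge2}$ for the sum over $j\ge2$. Since $\Delta_zI_j(f)=jI_{j-1}(f(z,\cdot))$, one has for symmetric $f$
\be
{\rm Var}\,F\le n\int E|\Delta_zF|^2dz,\qquad \|F_{\ge2}-\tfrac12I_2(f)\|^2\le\frac{n^2}2\iint E|\Delta_{yz}F-f(y,z)|^2dy\,dz. \label{poinc}
\ee

The geometry enters through
\[
k_j(z_1,\dots,z_j)=\int dr\prod_i\theta_r(z_i),\qquad \beta_j(z_1,\dots,z_j)=(-1)^j\int dr\,v\prod_i\theta_r(z_i).
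\]
Put $k=k_1$, $\kappa(z)=(1+|z|)^{-2}$ and $\zeta(z)=\min(1,\nu(1+|z|))$. A solid angle estimate gives $c\kappa\le k\le C\kappa$. Also $k<\frac12$ and $k_j\le\min_ik(z_i)$. For a tube of radius 1 at distance $d$ from the origin, direct integration gives
\be
\int_{\rm tube}\kappa\le\frac C{1+d},\qquad \int_{\rm tube}\kappa\zeta\lesssim\nu,\qquad \int\kappa^2\zeta\lesssim\nu,\qquad \kappa*\kappa\le C\kappa^{1/2}. \label{T1}
\ee

Let $L=\ell\log^2\nu$. A superscript $L$ on $\theta_r$, $k_j$, $P$ or $B$ means that tubes are cut off at $z\cdot v=L$. The operator $P^L$ is still self-adjoint. A flight longer than $L$ has probability $e^{-\nu L}$. Hence $\|B-B^L\|$ is negligible, and so is $\|(P-P^L)F\|$ whenever $\|F\|_4\le\nu^{-C}$. Uniformly in $r$,
\be
\iint k_2(y,z)\theta^L_r(y)\theta^L_r(z)\,dy\,dz\lesssim1,\qquad |k_2^L|_2\lesssim1,\qquad |\theta_r^L*\kappa|_2^2\lesssim\ell . \label{T2}
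\ee
Indeed, the first and third quantities are bounded by integrals over $[0,L]^2$ of $C(1+\max(s,s'))^{-2}$ and $C(1+|s-s'|)^{-1}$. The second bound is the ray average of the first.

The kernels of $B$ are explicit. A ray reaches an added sphere $z$ with probability $e^{-\nu z\cdot v}$. Capture there replaces the mean end point $a+(z\cdot v+\ell)v$ by $z$. Each added sphere $y\prec z$ multiplies this change by $1-\theta_r(y)$. Thus
\be
B_1(z)=\int dr\,\theta_r(z)e^{-\nu z\cdot v}[-v+\nu(z_\perp-a)],\qquad |B_2-\beta_2|\le Ck_2\,[\zeta(y)+\zeta(z)]. \label{B1}
\ee
One ray contributes at most $\nu(L+2)$ to $B^L$, and it ignores points outside its tube. So, for $j\le3$ and every $\omega$,
\be
|\Delta_{z_1}\cdots\Delta_{z_j}B^L|\lesssim k_j^L(z_1,\dots,z_j). \label{DB}
\ee

\section{Isolated groups of scatterers}

Suppose that only a finite set $Y$ of other spheres is present. Let $\chi(Y)$ be the mean velocity with which the particle finally leaves the group. Only $|Y|\le2$ is needed, and then escape is certain because $k<\frac12$. Conditioning on the first flight gives
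\be
\chi(Y)=\int dr\,v\prod_{z\in Y}(1-\theta_r(z))+P\chi(Y). \label{chi}
\ee
This is a linear system with one unknown vector for each sphere of the group. Define
\[
\chi_1(z)=\chi(\{z\})=\frac{\beta_1(z)}{1+k(z)},\qquad \chi_2(y,z)=\chi(\{y,z\})-\chi_1(y)-\chi_1(z),\qquad \psi_j=\chi_j-\beta_j .
\]
Then $\psi_1=-k\chi_1$. The second difference of (\ref{chi}) reads $\psi_2=\cC[\chi_1,\chi_2]$, where
\be
\cC[f_1,f_2](y,z)=\int dr\,\theta_r(y)\Big\{(1-\alpha)\big[f_1(z-y)+f_2(-y,z-y)\big]-\alpha f_1(-y)\Big\}+(y\leftrightarrow z) \label{C}
\ee
and $\alpha=\theta_r(z)\one[z\prec y]$. Put also $\varphi_2=\cC[\chi_1,0]$.

In both cases the curly bracket is bounded by $C\kappa(z-y)$. To see this, note that $\chi_1(z-y)+\chi_2(-y,z-y)$ is the effect of adding $z$ on a particle that starts from $y$ in the pair $\{0,y\}$. That particle makes on average at most $\frac43$ flights from $y$ and $\frac43k(y)$ flights from $0$. The effect is therefore at most $\frac83[k(z-y)+k(y)k(z)]\le C\kappa(z-y)$. In the last term of the bracket, $\alpha\neq0$ forces $|z-y|\le|y|+4$. Consequently
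\be
|\psi_2|+|\varphi_2|\le CH_0,\qquad H_0(y,z)=[\kappa(y)+\kappa(z)]\,\kappa(y-z). \label{H0}
\ee
Let $\psi_2^L$ be the restriction of $\psi_2$ to $|y|,|z|\le L$. Direct integration and (\ref{T1}) give
\be
\iint_{\max(|y|,|z|)>L}H_0^2\le C\nu,\qquad \iint k_2H_0\le C,\qquad \iint k_2H_0\,[\zeta(y)+\zeta(z)]\lesssim\nu . \label{H1}
\ee

\section{Ring collisions}

Let $k_\nu(z)=\int dr\,\theta_r(z)e^{-\nu z\cdot v}$. Then $\mu=nk_\nu$ is the probability density of one uncorrelated step. The sum of all rings is $n\rho$, with
\[
\rho=(B_1,(1-\mu*)^{-1}B_1).
\]
It is evaluated in Fourier space. With $J_1$ the Bessel function, put
\[
\sigma(p)=\Big(\frac{2J_1(p)}p\Big)^2,\qquad \tilde\sigma=\sigma-\tfrac12p\,\sigma',\qquad \bar\sigma(q)=\int_0^1\sigma(q\sqrt{1-c^2})\,dc .
\]
All three functions are $1+O(q^2)$ at the origin and $O(q^{-2})$ at infinity. Integration along and across the tube gives, for the wave vector $\mathbf q$ of length $q$,
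\be
\hat\mu=[\sigma],\qquad \hat B_1=\frac{iS\mathbf q}{q^2}\big(\bar\sigma-[\tilde\sigma]\big),\qquad [G]=\int_0^1\frac{\nu^2\,G(q\sqrt{1-c^2})}{\nu^2+q^2c^2}\,dc . \label{FT}
\ee

For $G=\sigma$ or $\tilde\sigma$ one has $|G(q\sqrt{1-c^2})-G(q)|\le C\min(1,q^2c^2)$. With $A(x)=x^{-1}\arctan x$, it follows that
\be
[G]=A(q/\nu)G(q)+O\big(\min(q^2,\nu^2,\nu^2/q)\big). \label{G}
\ee
Thus $0\le\hat\mu\le A(q/\nu)$, and $\Gamma=1-\hat\mu$ is comparable to $\min(1,q^2/\nu^2)$. Write $\bar\sigma-[\tilde\sigma]=\bar\sigma\Gamma+h$, where $h=\bar\sigma[\sigma]-[\tilde\sigma]$. By (\ref{G}), $|h|\le C\min(q^2,\nu q,\nu/q)$. Therefore
\be
\int_0^\infty\frac{h^2}\Gamma\,dq\le C\nu^2,\qquad |\hat B_1|\le\frac{C\,\Gamma}{q(1+q)} . \label{Bhat}
\ee
With $\Xi=2\bar\sigma\tilde\sigma-\bar\sigma^2\sigma$ one obtains
\[
\rho=\frac{S^2}{2\pi^2}\int_0^\infty\frac{(\bar\sigma\Gamma+h)^2}\Gamma\,dq=\frac{S^2}{2\pi^2}\int_0^\infty\big[\bar\sigma^2-A(q/\nu)\,\Xi\big]dq+O(\nu^2).
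\]
The first term equals $|\beta_1|_2^2$. In the second, use $|A(x)-\pi/(2x)|\le x^{-2}$ and $\int_0^XA=\frac\pi2\log X+O(1/X)$. The result is
\be
n\rho=n|\beta_1|_2^2-\frac g4\nu^2\Big(\log\frac1\nu+c_{\rm ring}\Big)+O(\nu^3),\qquad c_{\rm ring}=\int_0^\infty\big(\Xi(q)-\one[q<1]\big)\frac{dq}q . \label{ring}
\ee

The trial function must have finite range, so the rings will be stopped after $N$ steps. Take $N=\lceil\nu^{-2/5}\rceil$ and $R=N^{1/2}\log^2\nu$, and define
\be
\phi=\sum_{t=0}^N\mu^{*t}*B_1,\qquad e_N=\mu^{*(N+1)}*B_1,\qquad u_1=(\phi+\psi_1)\,\one[|z|\le R\ell]. \label{u1}
\ee
Then $B_1-(1-\mu*)\phi=e_N$. From (\ref{Bhat}) and $\hat\mu\le A(q/\nu)$ one finds
\begin{gather}
|\phi-B_1|_2^2\le C\nu,\qquad |\phi-B_1-\mu*B_1|_\infty+|e_N|_\infty\lesssim\nu^2, \label{phi}\\
|e_N|_2^2\le C\nu N^{-5/2}\le C\nu^2,\qquad (e_N,(1-\mu*)^{-1}e_N)\le C\nu N^{-3/2}\le C\nu^{8/5}. \label{eN}
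\end{gather}
For (\ref{eN}), use $A(x)\le e^{-cx^2}$ when $x\le1$, and $A(x)\le\min(\pi/4,\pi/(2x))$ when $x\ge1$.

Since $|B_1|\le C\mu/n$, Bernstein's inequality for at most $N+1$ independent steps shows that $\phi$ is negligible in $L^2$ outside the ball of radius $R\ell$. Together with $|\psi_1|\le C\kappa^2$, this gives
\be
|u_1-\phi-\psi_1|_2\le C\nu^{5/2}. \label{cut}
\ee
Next expand the exponential in (\ref{B1}). Since $|k_\nu-k|+|B_1-\beta_1|\le C\kappa\zeta$, rearrangement and (\ref{T1}) give $|\mu*B_1-nk*\beta_1|_\infty\lesssim\nu^2$. Combined with (\ref{phi}), this yields
\be
|u_1-\chi_1|_2^2\le C\nu,\qquad |u_1-\chi_1-n\xi|_\infty\lesssim\nu^2,\qquad \xi(z)=S\int dr\,\theta_r(z)(z-a)+k*\beta_1(z). \label{xi}
\ee
Here $|\xi|\le C\kappa^{1/2}$.

\section{Shadows}

The second source of a logarithm is $\|B_{\ge2}\|^2$. Two rays that leave the same sphere at a small angle are obstructed by the same scatterers over a long distance.

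Split the step $x$ in $B$ into $(x\cdot v)v+x_\perp$. For the transverse part, (\ref{DB}) holds with an extra factor $\nu$. By (\ref{poinc}) and (\ref{T2}), that part changes $\|B_{\ge2}\|^2$ only by $\tO(\nu^3)$. The longitudinal part is $\int dr\,v\,\nu\int_0^\infty T_r(sv,\omega)\,ds$. The $j$th kernel of $T_r(sv,\cdot)$ is $e^{-\nu s}\prod_i(-\theta_r(z_i)\one[z_i\cdot v<s])$. With $e_2(x)=e^x-1-x$, it follows that
\be
\|B_{\ge2}\|^2=\frac12\int_0^\pi\Psi(\vartheta)\sin\vartheta\cos\vartheta\,d\vartheta+\tO(\nu^3),\qquad \Psi(\vartheta)=\overline{e_2(nW)}, \label{Psi}
\ee
where
\[
W=\int\theta_r(z)\theta_{r'}(z)\,\one[z\cdot v<s,\ z\cdot v'<s']\,dz .
\]
The bar averages over two rays at angle $\vartheta$ and over independent exponential lengths $s,s'$ of mean $\ell$. The variable $\tau=\nu\min(s,s')$ has density $2e^{-2\tau}$. The tubes separate after a distance $C/\vartheta$, so $nW\le\min(\tau,C\nu/\vartheta)$.

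For $\vartheta\ge\nu$, the end points $s,s'$ matter only with probability $O(\nu/\vartheta)$. Hence
\be
\Psi=\nu^2\Omega(\vartheta)+O(\nu^3/\vartheta^3),\qquad \Omega(\vartheta)=\frac1{2S^2}\,\overline{(\theta_r,\theta_{r'})^2}. \label{outer}
\ee

For $\vartheta\le1$, write $v'=v\cos\vartheta+e\sin\vartheta$. Consider a point $tv+b$ with $b\perp v$, $|b|\le2$ and $t\le C/\vartheta$. In the frame rotated from $v$ to $v'$, its transverse coordinate is $b-t\vartheta e+O(\vartheta^2)$ and its longitudinal coordinate is $t+O(\vartheta)$. Let $\pi\Theta(c)$ be the area common to two unit discs whose centres differ by $c$. The difference $c$ of the two offsets has density $\Theta/\pi$, and
\be
nW=g\int_0^\tau\Theta(c+t\vartheta e/\nu)\,dt+O(\nu\vartheta). \label{W}
\ee
Since $0\le e_2'(x)\le xe^x$, this gives
\be
\Psi=\Phi(\vartheta/\nu)+O(\nu^2),\qquad \Phi(x)=\int\frac{\Theta(c)}\pi\,d^2c\int_0^\infty2e^{-2\tau}\,e_2\Big(g\int_0^\tau\Theta(c+txe)\,dt\Big)d\tau . \label{inner}
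\ee

The integral of $\Theta$ along a line at distance $p$ from the origin is the function $m(p)$ of (\ref{J}). Integrating first in the direction $e$, one finds
\[
\frac{g^2}{2\pi}\int\Theta(c)\Big(\int_0^\infty\Theta(c+te)\,dt\Big)^2d^2c=\frac{g^2}{6\pi}\int m^3=2Jg^2 .
\]
The argument for (\ref{outer}) then shows that $\Phi(x)=2Jg^2x^{-2}+O(x^{-3})$. Equation (\ref{W}) with $\tau=\infty$ shows that $\Omega=2Jg^2\vartheta^{-2}+O(1)$.

Now use (\ref{inner}) below $\vartheta_0=\nu^{1/3}$ and (\ref{outer}) above it. The errors in (\ref{Psi}) are $O(\nu^2\vartheta_0^2+\nu^3/\vartheta_0)$, so
\be
\|B_{\ge2}\|^2=\nu^2\Big(Jg^2\log\frac1\nu+c_{\rm sh}\Big)+O(\nu^{8/3}), \label{shadow}
\ee
with
\be
c_{\rm sh}=\frac12\int_0^\infty\Big(x\Phi(x)-\frac{2Jg^2}x\one[x>1]\Big)dx+\frac12\int_0^\pi\Big(\Omega\sin\vartheta\cos\vartheta-\frac{2Jg^2}\vartheta\one[\vartheta<1]\Big)d\vartheta . \label{csh}
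\ee

\section{Approximate solution of the kinetic equation}

Rings, shadows and groups of three are combined in the trial function
\be
u=I_1(u_1)+U,\qquad U=B^L_{\ge2}+\tfrac12I_2(\psi_2^L). \label{u}
\ee
It depends only on the centres within distance $CR\ell$, and $\|u\|_4\le\nu^{-C}$. This section shows that its residual is small:
\be
\|Z\|=\|B-(1-P)u\|\lesssim\nu^{3/2}. \label{Z}
\ee

\subsection*{Size of the trial function}

Let $H=H_0+k_2^L$, so that $|H|_2\lesssim1$. Let $(F,f_1,f_2)$ stand for either $(u,\chi_1,\chi_2)$ or $(I_1(u_1),\chi_1,0)$. Put $\epsilon_z=\Delta_zF-f_1(z)$ and $\epsilon_{yz}=\Delta_{yz}F-f_2(y,z)$. In both cases
\be
|\Delta_{yz}F|\lesssim H,\qquad \|F\|^2+\int E|\epsilon_z|^2dz+\iint\kappa(y)^2E|\epsilon_{yz}|^2dy\,dz\lesssim\nu . \label{hyp}
\ee
For $F=I_1(u_1)$ this follows from (\ref{xi}). For $F=u$ the first bound follows from (\ref{DB}) and (\ref{H0}). Then (\ref{poinc}) gives $\|U\|\lesssim\nu$ and $\int E|\Delta_zU|^2dz\lesssim\nu$, which settles the first two terms of the second bound.

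In the last term, $\epsilon_{yz}=(\Delta_{yz}B^L-\beta_2)+(\psi_2^L-\psi_2)$. The second bracket is covered by (\ref{H1}). The mean of the first is covered by (\ref{B1}), because $k_2[\zeta(y)+\zeta(z)]^2\le C\min(\kappa(z),\nu^2)$, and the latter has tube integral $O(\nu)$. By (\ref{poinc}) and (\ref{DB}), the variance satisfies
\[
{\rm Var}\,\Delta_{yz}B^L\lesssim n\int k_3^L(x,y,z)\min(\kappa(x),\kappa(z))\,dx\le Cn\,k_2^L(y,z)\,\kappa(z)^{1/2}.
\]
Its integral against $\kappa(y)^2$ is $\tO(\nu)$. This proves (\ref{hyp}).

\subsection*{Two or more added scatterers}

\noindent{\bf Lemma 1.} {\it In both cases, and for every $f\in L^2(\mathbb R^3)$,}
\be
\big\|(P^LF)_{\ge2}-\tfrac12I_2(\cC[f_1,f_2])\big\|\lesssim\nu^{3/2},\qquad \|(P^LI_1(f))_{\ge2}\|\lesssim\nu|f|_2 . \label{L1}
\ee

\noindent{\it Proof.} Call a random function $X(y,z)$ {\it small} if $\iint E|X|^2\lesssim\nu$. By (\ref{poinc}) it suffices to show that $\Delta_{yz}P^LF-\cC[f_1,f_2]$ is small. The flight ends either at an added sphere or at a point of $\omega$.

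\smallskip
{\it Flights ending at $y$ or $z$.} Those ending at $y$ contribute
\[
\int dr\,\theta_r^L(y)T_r(y,\omega)\Big\{(1-\alpha)\big[\Delta_{z-y}F+\Delta_{-y,z-y}F\big]-\alpha\big[F+\Delta_{-y}F\big]\Big\}(\omega-y).
\]
Replace this curly bracket by the one in (\ref{C}). The error is at most
\[
k(y)\big(|\epsilon_{z-y}|+|\epsilon_{-y,z-y}|\big)+k_2^L(y,z)\big(|F|+|\epsilon_{-y}|\big),
\]
evaluated at the Poisson configuration $\omega-y$. It is small by (\ref{hyp}), (\ref{T2}) and $\sup_y\int k_2(y,z)^2dz\le C$. Next replace $\one[y\cdot v\le L]\,T_r(y,\omega)$ by 1. The mean square of the difference is at most $\zeta(y)$. By Minkowski's inequality and the bound on the bracket from section 4, the integrated square error is at most $C\iint\kappa(y)^2\zeta(y)\kappa(z-y)^2\lesssim\nu$. Adding the flights that end at $z$ produces $\cC[f_1,f_2]$.

\smallskip
{\it Flights ending at $x\in\omega$.} Put $\alpha_y=\theta_r(y)\one[y\prec x]$. Each difference operator acts on such a flight as $(1-\alpha_y)\Delta_{y-x}-\alpha_y$. The contribution is therefore bounded by the average, over flights not longer than $L$, of
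\be
\big(|\Delta_{y-x,z-x}F|+\alpha_z|\Delta_{y-x}F|+\alpha_y|\Delta_{z-x}F|+\alpha_y\alpha_z|F|\big)(\omega^x). \label{four}
\ee
Each of these terms is small, as follows.

For the last term, Schwarz's inequality gives $(\Av\,\alpha_y\alpha_z|F|)^2\le k_2(y,z)\,\Av\,\alpha_y\alpha_z|F|^2$. Integrate over $y$ and $z$ with (\ref{T2}), and use stationarity of $\omega\mapsto\omega^x$. The result is $\tO(\|F\|^2)$.

In the second term write $\Delta F=f_1+\epsilon$. One has $(\Av\,\alpha_z|\epsilon_{y-x}|)^2\le k(z)\,\Av\,\alpha_z|\epsilon_{y-x}|^2$. Integration over $z$, then $y$, then $\omega$ gives at most $C\int E|\epsilon_y|^2dy$. The part with $f_1$ is at most $C\sum_{x\in\omega}k_2^L(z,x)\kappa(y-x)$. Its integrated second moment is at most a constant times
\[
n|k_2^L|_2^2\,|\kappa|_2^2+n^2\int dz\,k(z)^2\sup_r|\theta_r^L*\kappa|_2^2\lesssim\nu .
\]
The third term is symmetric to the second.

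The first term is $\lesssim\sum_{x\in\omega}k^L(x)H(y-x,z-x)$. The integrated second moment of this sum is $n|k^L|_2^2|H|_2^2+n^2|K|_2^2$, where $K(y,z)=\int k^L(x)H(y-x,z-x)\,dx$. It remains to show $|K|_2^2\lesssim\ell$. For the part $H_0$ of $H$ this follows from $|k^L*\kappa|_2^2\lesssim\ell$, a consequence of (\ref{T2}).

For the part $k_2^L$, let $d\gamma$ be the invariant measure on lines and $d_\gamma$ the distance of a line from the origin. Then $k_2(y-x,z-x)$ is at most a constant times the measure of the lines meeting all three spheres $x,y,z$. The lines meeting $y$ and $z$ have measure at most $C\kappa(y-z)$. Integrate over $x$ with (\ref{T1}) and apply Schwarz's inequality:
\[
K(y,z)^2\le C\,\one[|y|\le2L+4]\,\kappa(y-z)\int_{\gamma\ {\rm meets}\ y,z}\frac{d\gamma}{(1+d_\gamma)^2}.
\]
Integration over $z$, $y$ and $\gamma$, in that order, gives at most $CL\log L$. This proves the first bound in (\ref{L1}).

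For the second bound, repeat the estimates with $F=I_1(f)$ and $f_1=f_2=0$. Then $\epsilon_z=f(z)$ and $\Delta_{yz}F=0$, and one obtains $\iint E|\Delta_{yz}P^LF|^2\lesssim|f|_2^2$. \hfill$\Box$

\medskip
Since $\cC[\chi_1,\chi_2]=\psi_2$, Lemma 1 and (\ref{H1}) give $\|Z_{\ge2}\|\lesssim\nu^{3/2}$. Moreover
\[
n\big((P^LU)_1,f\big)=\langle U,(P^LI_1(f))_{\ge2}\rangle\lesssim\nu^2|f|_2 ,
\]
so that $|(PU)_1|_2\lesssim\nu$.

\subsection*{One added scatterer}

Let $w$ be a bounded covariant vector field of compact support. It is odd, so $I_1(w)=\sum_{y\in\omega}w(y)$. Denote the first kernel of $PI_1(w)$ by $Mw$. Weighting by $T_r(x,\omega)$ turns $\omega$ into a Poisson process of density $n(1-\theta_r(y)\one[y\prec x])$. Separating the flights that end at $z$ from the others, and using Mecke's formula, gives the exact expression
\be
Mw=\mu*w-k_\nu w+n\cL w. \label{M}
\ee
Here, with $t_r(x)=\int_{y\prec x}\theta_r(y)w(y-x)\,dy$,
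\[
\cL w(z)=-\int dr\,\theta_r(z)\Big\{e^{-\nu z\cdot v}t_r(z)+\int_{z\prec x}\theta_r(x)e^{-\nu x\cdot v}\big[w(-x)+w(z-x)-nt_r(x)\big]dx\Big\}.
\]
At low density this operator becomes
\be
\cL_0w(z)=-\int dr\,\theta_r(z)\Big\{t_r(z)+\int_{z\prec x}\theta_r(x)\big[w(-x)+w(z-x)\big]dx\Big\}-(\beta_1,w)\,\beta_1(z), \label{L0}
\ee
in the sense that
\be
|\cL u_1-\cL_0\chi_1|\lesssim\kappa\zeta,\qquad |\cL_0\chi_1|\le C\kappa . \label{Lerr}
\ee

To verify (\ref{Lerr}), note that $|u_1-\chi_1|\lesssim\nu\kappa^{1/2}+\nu^2$ by (\ref{xi}). The exponentially damped tube integrals of this bound are $\tO(\nu)$, so $u_1$ may be replaced by $\chi_1$. By (\ref{T1}), dropping the exponentials in the first three terms of $\cL\chi_1$ costs $\tO(\kappa\zeta)$.

The fourth term survives in spite of its factor $n$, because $n\theta_r(x)e^{-\nu x\cdot v}dx$ is a probability measure. In this term, dropping the restriction $z\prec x$ costs $O(\kappa\zeta)$. Extending the integral $t_r(x)$ over the whole backward tube changes it by $O(\kappa(x)^{1/2})$, which averages to $\tO(\nu)$. By covariance, the average of the extended integral over $x_\perp$ is $(\beta_1,\chi_1)v$. This gives the last term of (\ref{L0}).

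Finally, by (\ref{cut}), (\ref{M}) and $\psi_1=-k\chi_1$,
\[
Z_1=e_N+\mu*\psi_1+(k\chi_1-k_\nu u_1)+n\cL u_1+(PU)_1
\]
up to $O(\nu^{5/2})$ in $L^2$. Each term has norm $\tO(\nu)$, by (\ref{eN}), the bound $|\mu|_2|\psi_1|_1\le C\nu$, (\ref{xi}), (\ref{Lerr}) and the estimate after Lemma 1, respectively. Since $\|Z\|^2=n|Z_1|_2^2+\|Z_{\ge2}\|^2$, this proves (\ref{Z}).

\section{Long times}

A small residual is not yet sufficient. The operator $1-P$ has no spectral gap, so the residual could accumulate over hydrodynamic times. The next estimate excludes this, uniformly in the density. Its last step adapts the multiscale Poincar\'e inequality of homogenization theory~\cite{AKM}.

\medskip\noindent{\bf Lemma 2.} {\it Let $p>2$, $\nu\le1$ and $R'\ge1$. If $EF=0$ and $F$ depends only on the centres within distance $R'\ell$, then $\|F\|_{-1}\le C_pR'\|F\|_p$.}

\medskip\noindent{\it Proof.} Let $f$ be bounded, and write $f_x$ for its value seen from the sphere $x$. Fix $p_1\in(2,p)$, and let $q<2$ be its conjugate exponent.

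\smallskip
{\it Comparison of opacities.} Let $d_j$ be the mean of $|f_x-f_0|^2$ when $x$ is the $j$th sphere crossed by a random ray. Moving to the next sphere on the same line preserves the joint law of configuration and ray. This is the reversibility of the opaque model, followed by $v\to-v$. Hence $d_j\le j^2d_1$. Since $2\cE(f)=\sum_jg(1-g)^{j-1}d_j\ge gd_1$, the Dirichlet form for opacity $\frac12$ is at most $C\cE(f)$. Consequently
\be
E\sum_{x\in\omega}b(x)|f_x-f_0|^2\le C\cE(f),\qquad b(x)=\kappa(x)\,2^{-\mathcal N(x)}. \label{b}
\ee
Here $\mathcal N(x)$ counts the other centres within distance 2 of the segment $[0,x]$. It is Poisson distributed, with mean at most $C\nu(1+|x|)$. This step holds at every density. It shows that $\cE(f)=0$ forces $f$ to be the same at all spheres, and hence constant. The chain is therefore ergodic.

\smallskip
{\it Oscillation over a mean free path.} Let $V_x$ be the Voronoi cell of $x$, and let $\varrho_x=\sup_{y\in V_x}|y-x|$. The probability that $n^{1/3}\varrho_x>t$ is at most $Ce^{-ct^3}$, and adding points only shrinks cells. Put
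\[
w(x)=(1+n|V_0|)\,|V_x|\,\ell^{-3}\,\one[|x|\le2\ell+\varrho_0+\varrho_x].
\]
H\"older's inequality and (\ref{b}) give, with $\lambda=q/(2-q)$,
\be
E\sum_xw(x)|f_x-f_0|^q\le C\cE(f)^{q/2}\Big(E\sum_xw\,(w/b)^\lambda\Big)^{1-q/2}\le C\cE(f)^{q/2}. \label{osc}
\ee
For the last inequality, note that $w$ is the product of the indicator, a factor $\nu^2$, and a variable with bounded moments. By Mecke's formula and H\"older's inequality, the bracket is at most
\[
Cn\nu^2\int(1+\nu|x|)^{2\lambda}\,e^{C\nu|x|-c(\nu|x|)^3}dx\le C .
\]

Let $\tilde f(y)=f_x$ for $y\in V_x$. In the stationary Poisson process, Campbell's formula bounds $\ell^{-3}\int_{|y|\le2\ell}E|\tilde f(y)-\tilde f(0)|^qdy$ by the left side of (\ref{osc}). Join two points by steps of length at most $\ell$, and insert an averaged intermediate point in each step. This gives, for all $y$,
\be
\|\tilde f(y)-\tilde f(0)\|_q\le C(1+|y|/\ell)\,\cE(f)^{1/2}. \label{lip}
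\ee

\smallskip
{\it Larger scales.} Let $Q_j$ be the centred cube of side $2^j\ell$. In the stationary process, put $\Lambda_j=(n|Q_j|)^{-1}\sum_{x\in Q_j}F_x$. By Campbell's formula, $E[\Lambda_0\tilde f(0)]$ is the scalar product of $F$ with the average of $\tilde f$ over $Q_0$. By (\ref{osc}), it differs from $\langle F,f\rangle$ by at most $C\|F\|_p\cE(f)^{1/2}$.

The number of points in $Q_0$, divided by its mean, has bounded moments. So H\"older's inequality gives $\|\Lambda_0\|_{p_1}\le C\|F\|_p$. Sums over blocks of side comparable to $R'\ell$ fall into boundedly many families of independent centred variables. The inequalities of Minkowski and of Marcinkiewicz and Zygmund therefore give
\[
\|\Lambda_j\|_{p_1}\le C\min\big(1,(R'/2^j)^{3/2}\big)\|F\|_p .
\]
Since $\Lambda_{j+1}$ is the mean of eight translates of $\Lambda_j$, stationarity and (\ref{lip}) yield
\[
\big|E[(\Lambda_j-\Lambda_{j+1})\tilde f(0)]\big|\le C\,2^j\|\Lambda_j\|_{p_1}\cE(f)^{1/2}.
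\]
Summing over $j$ gives $|\langle F,f\rangle|\le CR'\|F\|_p\cE(f)^{1/2}$. \hfill$\Box$

\medskip
Apply Lemma 2 to $B^L-(1-P^L)u$, whose range is $CR\ell$. Its $L^2$ norm is $\tO(\nu^{3/2})$ and its $L^4$ norm is at most $\nu^{-C}$. By interpolation, for $p$ close enough to 2, its squared $L^p$ norm is $O(\nu^{3-1/20})$.

Split the rest of $Z$ according to the flight lengths $(jL,(j+1)L]$, $j\ge1$. The $j$th piece is centred, has range $CjR\ell$, and has $L^p$ norm at most $\nu^{-C}e^{-cj\nu L}$. By Lemma 2 these pieces are negligible in total. Since $R^2\lesssim\nu^{-2/5}$,
\be
\|Z\|_{-1}^2\lesssim\nu^{3-2/5-1/20}=o(\nu^{5/2}). \label{Zm}
\ee

\section{The total coefficient of $n^2$}

It remains to evaluate (\ref{var}). Eliminate $\cE(U)$ by means of
\[
\langle Z,U\rangle=\langle B,U\rangle+\langle PI_1(u_1),U\rangle-\cE(U).
\]
The left side is $\tO(\nu^{5/2})$, by (\ref{Z}) and $\|U\|\lesssim\nu$. With (\ref{Zm}) this gives
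\be
\cR=nQ+\langle B,U\rangle+\langle PI_1(u_1),U\rangle+\tO(\nu^{5/2}),\qquad Q=2(B_1,u_1)-(u_1,(1-M)u_1). \label{R}
\ee
By (\ref{B1}), (\ref{H0}), (\ref{H1}) and Lemma 1,
\be
\langle B,U\rangle+\langle PI_1(u_1),U\rangle=\|B_{\ge2}\|^2+\tfrac12n^2\big[(\beta_2,\psi_2)+(\varphi_2,\chi_2)\big]+\tO(\nu^{5/2}). \label{BU}
\ee

According to (\ref{M}), $Q$ has three parts. Up to $O(\nu^{5/2})$, the first one, $2(B_1,u_1)-(u_1,(1-\mu*)u_1)$, equals
\[
\rho-(e_N,(1-\mu*)^{-1}e_N)+2(e_N,\psi_1)-|\psi_1|_2^2+(\psi_1,\mu*\psi_1).
\]
By (\ref{phi}), (\ref{eN}) and $|k_\nu-k|\le C\nu$, this is
\[
\rho-|\psi_1|_2^2+n(\psi_1,k*\psi_1)+O(\nu^{8/5}).
\]
For the other two parts, use (\ref{xi}), (\ref{Lerr}) and $k_\nu=k+\nu\,z\cdot\beta_1+O(\nu^2)$:
\begin{align*}
-(u_1,k_\nu u_1)&=-(\chi_1,k\chi_1)+2n(\psi_1,\xi)-\nu\int z\cdot\beta_1\,|\chi_1|^2dz+\tO(\nu^{3/2}),\\
n(u_1,\cL u_1)&=n(\chi_1,\cL_0\chi_1)+\tO(\nu^{3/2}).
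\end{align*}
The terms of order zero combine into
\[
|\beta_1|_2^2-|\psi_1|_2^2-(\chi_1,k\chi_1)=\int\frac{|\beta_1|^2}{1+k}\,dz .
\]

Insert these expressions, with (\ref{ring}), (\ref{shadow}) and (\ref{BU}), into (\ref{R}) and (\ref{GK}). The result is (\ref{main}), with
\be
c_1=\frac1S\int\frac{|\beta_1(z)|^2}{1+k(z)}\,dz,\qquad c_2=\frac12+\frac g4\,c_{\rm ring}-c_{\rm sh}-\frac{c_{\rm cl}}{S^2}. \label{c1c2}
\ee
Here $c_{\rm ring}$ is defined in (\ref{ring}) and $c_{\rm sh}$ in (\ref{csh}). The contribution of small clusters is
\begin{align}
c_{\rm cl}={}&(\psi_1,k*\psi_1)+2(\psi_1,\xi)-S\int z\cdot\beta_1\,|\chi_1|^2dz+(\chi_1,\cL_0\chi_1)\nonumber\\
&+\tfrac12(\beta_2,\psi_2)+\tfrac12(\varphi_2,\chi_2). \label{ccl}
\end{align}
None of these integrals depends on $n$. They converge absolutely by (\ref{H0}), (\ref{H1}), (\ref{Lerr}) and the bounds $|\chi_1|\le C\kappa$, $|\psi_1|\le C\kappa^2$ and $|\xi|\le C\kappa^{1/2}$. This completes the proof of the Theorem.

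\section{Beyond the ring approximation}

The coefficient $c_1$ is the Choh Uhlenbeck term of the model. It is determined by the particle and two isolated scatterers, as Bogoliubov's programme demands. The logarithm has two sources of opposite sign: the simple rings give $g/4$, and pairs of scatterers shading two nearly parallel flights give $-Jg^2$. The rings alone therefore predict the form and the sign of the singularity, but not its size.

At order $n^2$ two infinite families enter. Rings with any number of intermediate collisions are summed in section 5. In addition, each term $x^j/j!$ of $e_2$ with $j\ge3$ adds a positive amount to $c_{\rm sh}$. It describes $j$ scatterers lined up over a mean free path. Sections 7 and 8 show that everything not included in (\ref{c1c2}) is of higher order, however long the particle travels.

The proof uses the randomness of the collisions in an essential way, since this makes $P$ self-adjoint and supplies the variational identity (\ref{var}). It does not settle the corresponding question for specular scatterers or for the hard sphere fluid. The exponent $5/2$ in the remainder comes from the estimates and is not claimed to be optimal.

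\end{document}
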